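# A short proof of Pal's expansion of the entropic transport cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal identified the constant term in the small-noise expansion of the entropic transport cost for strictly convex costs. The hard half is the upper bound, which requires a nearly optimal coupling with exact marginals. We prove it in about a page. We add Gaussian noise to the Monge map and resample from the posterior. One application of Jensen's inequality bounds the entropy of this coupling by two terms. The first is explicit and cancels the transport cost. The second is handled by lower semicontinuity of entropy. The proof needs no pointwise density estimates, boundary analysis, partitions or repair of marginals, and it works under weaker hypotheses than the original.

## 1. The theorem and its earlier proofs

### 1.1 Statement

Write $\operatorname{Ent}(\rho)=\int\rho\log\rho$, with value $+\infty$ for a measure without a density. Write $H(\cdot\mid\cdot)$ for relative entropy and $\Pi$ for the set of couplings of $\rho_0$ and $\rho_1$.

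Let $\rho_0,\rho_1$ be probability densities on $\mathbb R^d$ with compact supports $S_0,S_1$. Let $g:\mathbb R^d\to[0,\infty)$ be strictly convex, with
$$g(v)=\tfrac12v^\top Vv+o(|v|^2)\quad\text{as }v\to0,$$
where $V=\nabla^2g(0)$ is positive definite. For $h>0$ define
$$\mathbb W_g=\inf_{\nu\in\Pi}\int g(x-y)\,d\nu,\qquad K_h'=\inf_{\nu\in\Pi}\Big[\frac1h\int g(x-y)\,d\nu+\operatorname{Ent}(\nu)\Big],\qquad K_h=\inf_{\nu\in\Pi}H(\nu\mid\mu_h).$$
Here $\mu_h(x,y)=\rho_0(x)e^{-g(x-y)/h}/\Lambda_h$ and $\Lambda_h=\int e^{-g(v)/h}dv$. In defining $\mu_h$, Pal sets $g=\infty$ outside a large ball. This affects $K_h$ only through $\Lambda_h$, and our proof covers both conventions.

Let $T$ be the optimal map from $\rho_0$ to $\rho_1$, and let $\psi$ be its Kantorovich potential [GM], set to $-\infty$ off $S_0$. The dual potential and the duality gap are
$$\psi^*(y)=\inf_{x\in S_0}[g(x-y)-\psi(x)],\qquad D(x,y)=g(x-y)-\psi(x)-\psi^*(y).$$
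Then $D\ge0$, and $D(x,Tx)=0$ for $\rho_0$-a.e. $x$. For $y\in S_1$, $D(x,y)$ is Pal's divergence $D[y\mid x^*]$, where $x^*=Tx$.

**Hypothesis (P).** There are a set $G$ with $\rho_0(G)=1$, a number $\lambda\in(0,1)$, and a Borel field $A$ of symmetric matrices with $\lambda I\le A\le\lambda^{-1}I$, such that:

* **(P1)** For every $\delta>0$, $\ \inf\{D(x,y):x\in G,\ y\in S_1,\ |y-Tx|\ge\delta\}>0$.
* **(P2)** For every $\epsilon>0$ there is $\delta>0$ such that, for $x\in G$ and $y\in S_1$ with $|y-Tx|<\delta$,
$$\big|D(x,y)-\tfrac12(y-Tx)^\top A(Tx)(y-Tx)\big|\le\epsilon|y-Tx|^2.$$

Put
$$\ell=\frac12\int\rho_1(y)\log\det A(y)\,dy.$$
This is the quantity Pal denotes by $H(\rho_1\mid\mu_g)$.

**Theorem 1.** *Suppose that $\rho_0,\rho_1$ have finite entropy and that (P) holds. Then, as $h\downarrow0$,*
$$K_h-\frac1h\mathbb W_g\ \longrightarrow\ \ell-\frac12\log\det V,\tag{1}$$
$$K_h'-\frac1h\mathbb W_g+\frac d2\log(2\pi h)\ \longrightarrow\ \ell+\operatorname{Ent}(\rho_0).\tag{2}$$
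*For $g(v)=\frac12|v|^2$, these limits equal $\frac12(\operatorname{Ent}(\rho_1)-\operatorname{Ent}(\rho_0))$ and $\frac12(\operatorname{Ent}(\rho_1)+\operatorname{Ent}(\rho_0))$, respectively.*

This contains Theorem 1 of [Pal]. Pal's Assumption 1 requires that the densities be continuous, that $\rho_1$ be bounded below on $S_1$, and that $S_1$ have a null boundary and satisfy a uniform cone condition. In particular, the entropies are finite. His Assumption 2 imposes (P1) and (P2) when $Tx$ is interior to $S_1$, hence for $\rho_0$-a.e. $x$. It also requires $A$ to be a.e. continuous and a.e. uniformly elliptic. Redefining $A=I$ on a $\rho_1$-null set gives (P).

### 1.2 Previous work

For the quadratic cost, the expansion was first proved in the sense of $\Gamma$-convergence [ADPZ, DLR, EMR]. Erbar, Maas and Renger [EMR, §4.1] also obtain the pointwise limit when both marginals have finite Fisher information. That condition fails for Pal's $\rho_1$, which jumps at the boundary of its support. Conforti and Tamanini [CT] obtain a further term under additional hypotheses. For general nondegenerate costs, Carlier, Pegon and Tamanini [CPT] obtain the expansion up to a bounded error in (2).

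I know of three methods that identify the constant term by constructing a coupling.

1. **Pal [Pal]** runs the Gibbs kernel proportional to $e^{-D/h}$ forward and then backward. He proves two-sided Laplace bounds that are uniform up to the boundary. He then proves pointwise convergence and two-sided bounds for the intermediate marginal. Finally he estimates the density of the two-step coupling pointwise, separately near to and far from the graph of $T$.

2. **Cardoso-Perelló, González-Sanz and Nutz [CGN]** treat the quadratic cost. They assume a $C^2$ Brenier potential with uniformly elliptic Hessian, and moments of order $2+\beta$. They approximate the density from below by simple functions, build a sub-coupling with frozen coefficients on each cell, couple the leftover mass by quantization, and take a double limit. Their method also handles $L^p$ regularization.

3. **Nenna, Pass, Pegon and Tocquec [NPPT]** prove a $\Gamma$-expansion for nondegenerate, possibly non-twisted costs, with a $C^{2,1}$ duality gap and Lipschitz densities. They perturb the plan in tubular coordinates, estimate the resulting marginal error in Wasserstein distance, and correct it by a shadow construction.

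### 1.3 What is new

We keep Pal's forward–backward idea, but use an exactly Gaussian kernel. Posterior resampling is also familiar from Gibbs sampling and from lossy compression [BM]. The new step is to bound the entropy of this coupling by inequality (7) below, a one-line instance of data processing. After that step, the intermediate marginal appears only through its entropy, and with the sign for which lower semicontinuity suffices.

This removes all the estimates listed in item 1. The coupling has exact marginals from the start, so the completion and correction steps of items 2 and 3 do not arise. Our lower bound is Pal's, with Fatou's lemma replacing his two-sided estimates.

Sections 2 and 3 give the complete proof. It does not use continuity of $\rho_0$, $\rho_1$ or $A$, a lower bound on $\rho_1$, or the cone condition. Section 4 deduces Pal's theorem on the Dirichlet transport, and the entropic theorem of [CGN] with second moments in place of $2+\beta$ moments. We do not treat $L^p$ regularization or non-twisted costs.

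## 2. The main estimate

We use two standard facts: relative entropy between probability measures is nonnegative, and it is weakly lower semicontinuous. If $\gamma$ is the standard Gaussian and $\sigma$ is a density with finite second moment, then
$$\operatorname{Ent}(\sigma)=H(\sigma\mid\gamma)-\frac12\int|m|^2\sigma(m)\,dm-\frac d2\log2\pi\in(-\infty,\infty].$$
Hence, for random vectors $M_h$ and $Z$ with densities $\sigma_h$ and $\rho$,
$$M_h\to Z\text{ in }L^2\quad\Longrightarrow\quad\liminf\operatorname{Ent}(\sigma_h)\ge\operatorname{Ent}(\rho).\tag{3}$$

The next theorem involves neither compactness nor optimality of $T$.

**Theorem 2.** *Let a Borel map $T$ push a probability measure $\rho_0$ on $\mathbb R^d$ to a density $\rho_1$ with finite second moment. Let $S$ be a Borel set with $\rho_1(S)=1$, and let $D:\mathbb R^d\times\mathbb R^d\to[0,\infty]$ be Borel. Let $A$ be a Borel field of symmetric matrices with $aI\le A\le bI$, where $0<a\le b<\infty$. Suppose that, for $\rho_0$-a.e. $x$,*

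* **(D1)** $\ \frac a2|y-Tx|^2\le D(x,y)\le\frac b2|y-Tx|^2$ *for all $y\in S$;*
* **(D2)** $\ D(x,y)=\frac12(y-Tx)^\top A(Tx)(y-Tx)+o(|y-Tx|^2)$ *as $y\to Tx$ in $S$.*

*Then, with $\ell=\frac12\int\rho_1\log\det A$, as $h\downarrow0$,*
$$F_h:=\inf_{\nu\in\Pi}\Big[\frac1h\int D\,d\nu+H(\nu\mid\rho_0\otimes\rho_1)\Big]+\frac d2\log(2\pi h)\ \longrightarrow\ \ell-\operatorname{Ent}(\rho_1).$$

Throughout the proof, $h$ runs along an arbitrary sequence tending to $0$.

### 2.1 Lower bound

We may assume $\operatorname{Ent}(\rho_1)<\infty$. For $x$ satisfying (D1) and (D2), put
$$N_h(x)=(2\pi h)^{-d/2}\int_Se^{-D(x,y)/h}\,dy=(2\pi)^{-d/2}\int\mathbf 1_S(Tx+\sqrt h\,u)\,e^{-D(x,Tx+\sqrt h\,u)/h}\,du.$$
By (D1), the last integrand is at most $e^{-a|u|^2/2}$. By (D2), its limit superior is at most $e^{-u^\top A(Tx)u/2}$. Thus, by the reverse Fatou lemma,
$$0<N_h(x)\le a^{-d/2},\qquad\limsup N_h(x)\le(\det A(Tx))^{-1/2}.\tag{4}$$

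Consider the probability measure
$$\tilde\mu_h(dx,dy)=\rho_0(dx)\,\frac{\mathbf 1_S(y)\,e^{-D(x,y)/h}}{(2\pi h)^{d/2}N_h(x)}\,dy.$$
Let $\nu\in\Pi$ satisfy $H(\nu\mid\rho_0\otimes\rho_1)<\infty$. Then $\int D\,d\nu<\infty$ by (D1), and
$$0\le H(\nu\mid\tilde\mu_h)=H(\nu\mid\rho_0\otimes\rho_1)+\operatorname{Ent}(\rho_1)+\frac1h\int D\,d\nu+\frac d2\log(2\pi h)+\int\log N_h\,d\rho_0.$$
Hence $F_h\ge-\int\log N_h\,d\rho_0-\operatorname{Ent}(\rho_1)$. By (4) and Fatou's lemma,
$$\liminf F_h\ge\ell-\operatorname{Ent}(\rho_1).$$

### 2.2 Upper bound

**Step 1: the coupling.** Let $q(z,\cdot)$ be the Gaussian density with mean $z$ and covariance $\frac h2A(z)^{-1}$, and put
$$\sigma_h(m)=\int\rho_1(z)\,q(z,m)\,dz.$$
This density is positive and bounded and has finite second moment, so its entropy is finite.

Draw $X\sim\rho_0$, the same for all $h$, and put $Z=TX$. Given $X$, draw $M$ from $q(Z,\cdot)$. Given $(X,M)$, draw $Y$ from the posterior density $y\mapsto\rho_1(y)q(y,M)/\sigma_h(M)$. Then $M\sim\sigma_h$, and $(Z,M,Y)$ has density
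$$\rho_1(z)\,\rho_1(y)\,\frac{q(z,m)\,q(y,m)}{\sigma_h(m)}.\tag{5}$$
This is symmetric in $z$ and $y$, so $(Y,M)$ has the same law as $(Z,M)$. In particular, the law $\nu_h$ of $(X,Y)$ belongs to $\Pi$. Also, $U=(Y-Z)/\sqrt h$ satisfies
$$\|U\|_{L^4}\le\frac2{\sqrt h}\,\|M-Z\|_{L^4}\le C(a,d).\tag{6}$$
Thus both $M$ and $Y$ tend to $Z$ in $L^2$.

**Step 2: its entropy.** Define
$$r(z,y)=\int\frac{q(z,m)\,q(y,m)}{\sigma_h(m)}\,dm,\qquad k(z,y)=\int q(z,m)\,q(y,m)\,dm.$$
The density of $\nu_h$ with respect to $\rho_0\otimes\rho_1$ is $r(Tx,y)$. The function $k$ is a convolution of two Gaussians, so
$$k(z,y)=\frac{\sqrt{\det B}}{(2\pi h)^{d/2}}\,e^{-(y-z)^\top B(y-z)/(2h)},\qquad B=B(z,y)=2\big(A(z)^{-1}+A(y)^{-1}\big)^{-1}.$$
Since $aI\le B\le bI$, (6) shows that $\log k(Z,Y)$ is integrable.

Using (5) and integrating first in $m$, we get
$$\mathbb E\left[\frac{r(Z,Y)\,\sigma_h(M)}{k(Z,Y)}\right]=\iint\rho_1(z)\rho_1(y)\,r(z,y)\,dz\,dy=1.$$
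By Jensen's inequality, the logarithm of the quantity in brackets has expectation at most $0$. That is,
$$\boxed{\,H(\nu_h\mid\rho_0\otimes\rho_1)\le\mathbb E\log k(Z,Y)-\operatorname{Ent}(\sigma_h).\,}\tag{7}$$
Take $\nu=\nu_h$ in the definition of $F_h$ and insert the formula for $k$. This gives
$$F_h\le\mathbb E\,\xi_h-\operatorname{Ent}(\sigma_h),\qquad\xi_h=\frac{D(X,Y)}h-\frac12U^\top B(Z,Y)\,U+\frac12\log\det B(Z,Y).\tag{8}$$

**Step 3: the limit.** By (3), $\liminf\operatorname{Ent}(\sigma_h)\ge\operatorname{Ent}(\rho_1)$. It remains to show that $\mathbb E\,\xi_h\to\ell$.

Both $Y$ and $Z$ have law $\rho_1$. So, for every bounded Lipschitz matrix field $A'$,
$$\mathbb E|A(Y)-A(Z)|\le2\|A-A'\|_{L^1(\rho_1)}+\operatorname{Lip}(A')\,\mathbb E|Y-Z|.$$
Such fields are dense in $L^1(\rho_1)$, so $A(Y)\to A(Z)$ in $L^1$.

Every subsequence therefore has a further subsequence along which $Y\to Z$ and $B(Z,Y)\to A(Z)$ almost surely. Since $Y\in S$ almost surely, (D2) shows that along it
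$$\eta_h:=\frac{\xi_h-\frac12\log\det A(Z)}{1+|U|^2}\longrightarrow0\quad\text{almost surely}.$$
By (D1), $|\eta_h|\le\frac b2+\frac d2\log\frac ba$. Hence $\eta_h\to0$ in $L^2$ along the whole sequence. By Cauchy–Schwarz and (6),
$$|\mathbb E\,\xi_h-\ell|\le\|\eta_h\|_{L^2}\,\big\|1+|U|^2\big\|_{L^2}\longrightarrow0.$$
Now (8) gives $\limsup F_h\le\ell-\operatorname{Ent}(\rho_1)$, which proves Theorem 2. ∎

## 3. Proof of Theorem 1

**The hypotheses of Theorem 2 hold with $S=S_1$.** The convex function $g$ is locally Lipschitz and $S_0$ is compact, so $\psi^*$ is locally Lipschitz. After removing a null set from $G$, every $x\in G$ satisfies $x\in S_0$, $Tx\in S_1$ and $D(x,Tx)=0$. For such $x$,
$$D(x,y)=g(x-y)-g(x-Tx)-\psi^*(y)+\psi^*(Tx).\tag{9}$$
In particular, $D$ is bounded on $G\times S_1$.

Take $\delta$ from (P2) with $\epsilon=\lambda/4$, and let $x\in G$ and $y\in S_1$. If $|y-Tx|<\delta$, then
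$$\tfrac\lambda4|y-Tx|^2\le D(x,y)\le\lambda^{-1}|y-Tx|^2.$$
If $|y-Tx|\ge\delta$, then both $D(x,y)$ and $|y-Tx|^2$ lie between two positive constants, by (P1) and boundedness. So (D1) holds for some $a\le\lambda$ and $b\ge\lambda^{-1}$. Condition (D2) is immediate from (P2).

**Proof of (2).** For $\nu\in\Pi$, integrating (9) gives $\int D\,d\nu=\int g(x-y)\,d\nu-\mathbb W_g$. Also,
$$\operatorname{Ent}(\nu)=H(\nu\mid\rho_0\otimes\rho_1)+\operatorname{Ent}(\rho_0)+\operatorname{Ent}(\rho_1).$$
The left side of (2) therefore equals $F_h+\operatorname{Ent}(\rho_0)+\operatorname{Ent}(\rho_1)$. By Theorem 2, it tends to $\ell+\operatorname{Ent}(\rho_0)$.

**Proof of (1).** From the definitions, $K_h=K_h'-\operatorname{Ent}(\rho_0)+\log\Lambda_h$. The expansion of $g$ at $0$ and convexity give $g(v)\ge c\min(|v|^2,|v|)$ for some $c>0$. Hence $g(\sqrt h\,u)/h\ge c\min(|u|^2,|u|)$ for $h\le1$. By dominated convergence, with or without truncation of $g$,
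$$(2\pi h)^{-d/2}\Lambda_h=(2\pi)^{-d/2}\int e^{-g(\sqrt h\,u)/h}\,du\longrightarrow(\det V)^{-1/2}.$$
So (1) follows from (2).

**The quadratic case.** As in [Pal], the value of $\ell$ comes from the classical Monge–Ampère equation [McC]. The computation is the same for every $g\in C^2$ with $\nabla^2g$ positive definite everywhere, and gives
$$2\ell=\operatorname{Ent}(\rho_1)-\operatorname{Ent}(\rho_0)+\int\log\det\nabla^2g(x-Tx)\,\rho_0(x)\,dx.\tag{10}$$
We derive it from two textbook results.

* *Alexandrov's theorem* [Vil, Chapter 14]. At almost every point, a locally semiconcave function has a second-order Taylor expansion, and its a.e. defined gradient is approximately differentiable there, with derivative equal to the Hessian in that expansion.
* *Change of variables* [AGS, Lemma 5.5.3]. Suppose $R$ pushes a density $\rho_1$ to a density $\rho_0$, and is injective and approximately differentiable on a set of full $\rho_1$-measure. Then $\rho_1=(\rho_0\circ R)\,|\det\nabla R|$ holds $\rho_1$-a.e.

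Since $g\in C^2$, the function $\psi^*$ is locally semiconcave. For $\rho_0$-a.e. $x$, the point $z=Tx$ is an Alexandrov point of $\psi^*$ and a Lebesgue density point of $S_1$. Second-order expansions along $S_1$ are unique at density points. Comparing (9) with (P2) therefore gives
$$\nabla\psi^*(z)=-\nabla g(x-z),\qquad A(z)=\nabla^2g(x-z)-\nabla^2\psi^*(z).$$
By the first identity, $R(z)=z+(\nabla g)^{-1}(-\nabla\psi^*(z))$ is an a.e. inverse of $T$. By the second, $\nabla R(z)=\nabla^2g(x-z)^{-1}A(z)$. The change of variables formula yields
$$\det A(Tx)=\frac{\rho_1(Tx)}{\rho_0(x)}\,\det\nabla^2g(x-Tx)\qquad\text{for }\rho_0\text{-a.e. }x.$$
Taking logarithms and integrating against $\rho_0$ proves (10).

For $g(v)=\frac12|v|^2$ we have $\nabla^2g=V=I$, so $\ell=\frac12(\operatorname{Ent}(\rho_1)-\operatorname{Ent}(\rho_0))$. Substituting this into (1) and (2) completes the proof of Theorem 1. ∎

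## 4. Two further consequences

### 4.1 The Dirichlet transport

On the open simplex $\Delta_n$, consider the cost
$$c(p,q)=\log\Big(\frac1n\sum_{i=1}^n\frac{q_i}{p_i}\Big)-\frac1n\sum_{i=1}^n\log\frac{q_i}{p_i},$$
with optimal value $\mathbf C(\rho_0,\rho_1)$. Let $\operatorname{Ent}_0$ denote entropy relative to the Haar measure $dp_1\cdots dp_{n-1}/\prod_{i=1}^np_i$. Define $K_h$ using the following reference law: $p\sim\rho_0$ and $q_i\propto p_i\zeta_i$, where $\zeta$ is an independent Dirichlet vector with all parameters equal to $1/(nh)$.

**Corollary 3** ([Pal, Theorem 2]). *Let $\rho_0,\rho_1$ be compactly supported in $\Delta_n$ and have finite entropy. Suppose the duality gap of $c$ satisfies (P). Then*
$$K_h-\Big(\frac1h-\frac n2\Big)\mathbf C(\rho_0,\rho_1)\longrightarrow\frac12\big(\operatorname{Ent}_0(\rho_1)-\operatorname{Ent}_0(\rho_0)\big).$$

These hypotheses follow from Pal's Assumptions 3 and 4, where the duality gap is called the $L$-divergence.

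*Proof.* Put $d=n-1$ and use the coordinates $x_i=\log(p_i/p_n)$ and $y_i=\log(q_i/q_n)$. The supports are compact, so this smooth change of coordinates preserves (P). The field $A$ becomes $J^\top AJ$, where $J=\partial q/\partial y$.

In these coordinates $c(p,q)=g(x-y)$, where, with $v_n=0$,
$$g(v)=-\frac1n\sum_{i=1}^n\log\big(n\pi_i(v)\big),\qquad\pi_i(v)=\frac{e^{-v_i}}{\sum_{j=1}^ne^{-v_j}}.$$
The Hessian $\nabla^2g=(\pi_i\delta_{ij}-\pi_i\pi_j)_{i,j\le d}$ is positive definite, and
$$\det\nabla^2g=\prod_{i=1}^n\pi_i=n^{-n}e^{-ng}.\tag{11}$$
The same determinant formula applies to $\partial p_i/\partial x_j=p_i\delta_{ij}-p_ip_j$. So the Haar measure becomes Lebesgue measure, and $\operatorname{Ent}_0$ becomes $\operatorname{Ent}$.

The Dirichlet density relative to Haar measure is proportional to $\prod_i\zeta_i^{1/(nh)}$, and $\zeta=\pi(x-y)$. By (11), the reference law is therefore exactly $\mu_h$. Now (1), (10) and (11) give
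$$K_h-\frac1h\mathbf C(\rho_0,\rho_1)\longrightarrow\frac12\big(\operatorname{Ent}_0(\rho_1)-\operatorname{Ent}_0(\rho_0)\big)-\frac n2\mathbf C(\rho_0,\rho_1).\qquad∎$$

### 4.2 Unbounded supports

**Corollary 4.** *Let $g(v)=\frac12|v|^2$, and let $\rho_0,\rho_1$ be densities with finite second moments. Suppose the Brenier map is $T=\nabla\varphi$, where $\varphi\in C^2(\mathbb R^d)$ and $b^{-1}I\le\nabla^2\varphi\le a^{-1}I$. Then, in $[-\infty,\infty)$,*
$$\inf_{\nu\in\Pi}\Big[\frac1h\int g(x-y)\,d\nu+H(\nu\mid\rho_0\otimes\rho_1)\Big]-\frac{\mathbb W_g}h+\frac d2\log(2\pi h)\longrightarrow-\frac{\operatorname{Ent}(\rho_0)+\operatorname{Ent}(\rho_1)}2.$$

*Proof.* The left side is $F_h$ for $D(x,y)=\varphi(x)+\varphi^*(y)-x\cdot y$, where $\varphi^*$ is the Legendre transform. By Taylor's formula, (D1) and (D2) hold with $S=\mathbb R^d$ and $A=\nabla^2\varphi^*$. Changing variables by the diffeomorphism $T$ gives $\operatorname{Ent}(\rho_1)=\operatorname{Ent}(\rho_0)+2\ell$. Apply Theorem 2. ∎

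With $\varepsilon=2h$, this is Theorem 2.2 of [CGN], without their assumption of moments of order $2+\beta$.
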